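# The star number replaces θd in the rates of active learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanneke (2011) bounded the label complexity of active learning under Tsybakov's condition by roughly $\theta d\,\varepsilon^{2/\kappa-2}$, where $\theta$ is the disagreement coefficient and $d$ is the VC dimension. Later work sharpened the logarithms, but the worst-case coefficient remained $sd$, where $s$ is the star number. We replace $\theta d$ by $s\ln(1+\theta d/s)$, which is at most both $\theta d$ and $s\ln(1+d)$. The algorithm adapts to the noise parameters. For $\kappa>1$, we show that the new bound is optimal up to one factor $\ln\theta$. The same method determines the agnostic label complexity of every class with $s\le 1/\varepsilon$: it is $d\nu^2/\varepsilon^2+s$, up to logarithms in the second term.

## 1. Setting and known results

The learner sees an unlimited i.i.d. sequence $X_1,X_2,\dots$ and pays for each label $Y_i\in\{\pm1\}$ that it requests. The class $\mathbb C$ has VC dimension $1\le d<\infty$. Write
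$$\operatorname{er}(h)=P(h(X)\ne Y),\qquad \nu=\inf_{h\in\mathbb C}\operatorname{er}(h),\qquad \mathbb C(u)=\{h\in\mathbb C:\operatorname{er}(h)\le\nu+u\}.$$
The distance between classifiers is $P(h\ne g)$, and $\operatorname{DIS}(V)$ is the set of points on which some two members of $V$ disagree. We make the usual measurability assumptions. The letters $c,C$ denote positive universal constants, and $\varepsilon\in(0,1)$, $\delta\in(0,1/2]$.

Condition 1 of [H11] is
$$\operatorname{diam}\mathbb C(u)\le\mu u^{1/\kappa}\quad\text{for all }u>0,\tag{B}$$
where $\kappa\ge1$ and, without loss of generality, $\mu\ge1$. This form of Tsybakov's condition is now called the Bernstein class condition. It does not require the Bayes classifier to lie in $\mathbb C$.

The *star number* $s\in[d,\infty]$ [HY15] is the largest $m$ for which there are points $x_1,\dots,x_m$ and $h_0,\dots,h_m\in\mathbb C$ such that, among these points, $h_i$ differs from $h_0$ exactly at $x_i$. Put
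$$r_\varepsilon=\mu\varepsilon^{1/\kappa},\qquad \theta_\varepsilon=\max\Big\{1,\ \sup_{u\ge\varepsilon}\frac{P(\operatorname{DIS}(\mathbb C(u)))}{\mu u^{1/\kappa}}\Big\}.$$
Let $\theta$ be the disagreement coefficient of [H11]. Under (B), $\mathbb C(u)$ lies in the ball of radius $\mu u^{1/\kappa}$ around each of its members. Also $\theta\le s$, and the supremum of $\theta$ over distributions is $s$ [HY15]. Hence
$$\theta_\varepsilon\le\max\{1,\min\{\theta,\ s,\ 1/r_\varepsilon\}\}.$$

**Known results under (B).** For $\kappa>1$, Theorem 5 of [H11] gives excess error of order
$$\big(\theta(d\log n+\log(1/\delta))/n\big)^{\kappa/(2\kappa-2)}$$
from $n$ labels. The refinements in [K10, H14, HY19] lead to a label complexity of order
$$\mu^2\varepsilon^{2/\kappa-2}\big(\theta d\ln(e\theta)+\theta\ln(1/\delta)\big).\tag{1}$$

The best distribution-free bound that I know has coefficient $d\min\{s,1/r_\varepsilon\}$, up to logarithms [HY15]. The general lower bound in [HY15] does not involve $s$ when $\kappa\ge2$, although that paper shows that particular classes are harder. Its stronger upper bounds assume a pointwise noise condition and a Bayes classifier in $\mathbb C$, so they do not apply under (B).

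Zhang and Chaudhuri [ZC14] replace $\theta$ by a smaller quantity. That quantity has the same worst case [H16], and the factor $d$ remains. Katz-Samuels et al. [KZJJ21] give instance-dependent bounds in terms of Gaussian widths.

**Known results without a noise condition.** Hanneke [H25] obtained
$$O\Big(\frac{\nu^2}{\varepsilon^2}\big(d+\ln\tfrac1\delta\big)\Big)+\tilde O\big(d\min\{s,1/\varepsilon\}\big).\tag{2}$$
The minimax lower bound of [HY15] has the same first term and has second term $\min\{s,1/\varepsilon\}$. It holds for $|\mathbb C|\ge3$, $\varepsilon<(1-2\nu)/24$ and $\delta\le1/24$.

## 2. New results

For $t\ge1$, define
$$D(t)=s\ln(1+td/s),\qquad \Gamma(t)=D(t)\ln(et),$$
with $D(t)=td$ if $s=\infty$. Then $d\ln2\le D(t)\le td$, and $D(t)\le s\ln(1+d)$ for $t\le s$. The function $\Gamma$ is increasing, and $\Gamma(t)/t^2$ is nonincreasing.

**Theorem 1.** There is an algorithm that, given only $\mathbb C,n,\delta$, requests at most $n$ labels and returns $\hat h\in\mathbb C$ with the following guarantee. Suppose (B) holds, and let $\tau=\min\{\kappa/(\kappa-1),\log_2(2/\varepsilon)\}$. If
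$$n\ge C\tau\mu^2\varepsilon^{2/\kappa-2}\big(\Gamma(\theta_\varepsilon)+\theta_\varepsilon\ln(\tau/\delta)\big),\tag{3}$$
then $\operatorname{er}(\hat h)\le\nu+\varepsilon$ with probability at least $1-\delta$.

For $\kappa>1$ and $1\le\theta<\infty$, this gives the rate
$$\operatorname{er}(\hat h)-\nu\le C_{\kappa,\mu}\left(\frac{s\ln(1+\theta d/s)\ln(e\theta)+\theta\ln(1/\delta)}{n}\right)^{\kappa/(2\kappa-2)}.$$
The bound is never worse than (1). It lowers the worst-case coefficient from $sd\ln(es)$ to $s\ln(1+d)\ln(es)$.

**Theorem 2.** Let $t=\min\{s,1/\varepsilon\}$ and $K=\lceil\log_2(2/\varepsilon)\rceil$. There is an algorithm with inputs $\mathbb C,\varepsilon,\delta$ such that, for every distribution, with probability at least $1-\delta$ it returns a classifier of error at most $\nu+\varepsilon$ and requests at most
$$C\frac{\nu^2}{\varepsilon^2}\Big(d+\ln\frac1\delta\Big)+CK\Big(\Gamma(t)+t\ln\frac K\delta\Big)$$
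labels. The returned classifier need not lie in $\mathbb C$.

The second term is $\tilde O(\min\{s,d/\varepsilon\})$. For every class with $s\le1/\varepsilon$, this removes the factor $d$ from the second term of (2), which then matches the lower bound up to logarithms.

**Theorem 3.** The following lower bounds hold for all algorithms that achieve excess error at most $\varepsilon$ with probability at least $1/2$. The algorithms may be improper and may know $\kappa$ and $\mu$.

**(a)** For all $d\le s<\infty$, there is a class with VC dimension at most $d$ and star number at most $s$ that has the following property. If $r_\varepsilon\ge60\varepsilon$ and $256\le t\le\min\{s,1/r_\varepsilon\}$, then learning all distributions satisfying (B) and $\theta_\varepsilon\le t$ requires at least
$$c\,\mu^2\varepsilon^{2/\kappa-2}D(t)$$
labels.

**(b)** Let $\mathbb C$ be any class, and let $m=\min\{s,\lfloor1/r_\varepsilon\rfloor\}$. If $m\ge48$, $\mu\ge8$ and $r_\varepsilon/\varepsilon\ge C(d\ln m)^{1-1/\kappa}$, then learning all distributions satisfying (B) requires at least
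$$c\,\mu^2\varepsilon^{2/\kappa-2}\,\frac{m}{(d\ln m)^{2-2/\kappa}}$$
labels.

By (a), for fixed $\kappa>1$ and $\delta$, Theorem 1 is optimal as a function of $(\varepsilon,\mu,\theta_\varepsilon,d,s)$ up to the factor $\ln(e\theta_\varepsilon)$. In particular, the factor $\ln(1+d)$ is necessary.

Part (b) gives a dichotomy for every VC class when $\kappa>1$ and $\mu\ge8$. If $s<\infty$, then $O(\varepsilon^{2/\kappa-2})$ labels suffice. If $s=\infty$, then $\varepsilon^{1/\kappa-2}$ labels are needed up to logarithms, which is the passive rate. So under (B), active learning improves the minimax exponent exactly when the star number is finite.

**Limitations.** I do not close the remaining factor $\ln(e\theta_\varepsilon)$. For an individual class and $\kappa>1$, Theorems 1 and 3(b) can differ by a power of $d$. I do not claim to improve on [ZC14, KZJJ21] for every individual distribution. The algorithms are not computationally efficient.

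**Method and credit.** Both upper bounds rest on a sampling theorem, Proposition 7. The star number about a fixed centre equals the *non-redundancy* studied in code sparsification by Brakensiek and Guruswami [BG25] and by Lovett, Meka and Wang [LMW26]. From that work, which builds on Gilmer's entropy method, I take the idea of combining duality with unions of independent random sets. Their sparsifiers lose logarithms of the size of the ground set. We avoid that loss by applying Haussler's variance inequality to the union and then chaining. The iterated halving follows Talagrand [T90].

## 3. A sampling theorem

Besides Hoeffding's and Pinsker's inequalities, Sauer's lemma and the minimax theorem, we use three standard results.

* **Haussler's inequality** [Ha95]. Let $U$ be a random member of a family of subsets of a finite set $T$, with VC dimension at most $d$. Write $U_x=\mathbf 1[x\in U]$. Then $\sum_{x\in T}\mathbb E\operatorname{Var}(U_x\mid U_{T\setminus x})\le d$.
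* **Convex concentration** [BLM13, Theorem 6.10]. If $F$ is convex and $\sigma$-Lipschitz, and $\xi$ is a uniform sign vector, then $\Pr(F(\xi)>\mathbb EF(\xi)+\sigma\sqrt{8\lambda})\le e^{-\lambda}$.
* **The VC bound.** With probability at least $1-\delta$, the frequencies in $m$ independent samples are uniformly within $C\sqrt{(d+\ln(1/\delta))/m}$ of the probabilities, over any family of VC dimension $d$.

Call a family $\mathcal F$ of subsets of a finite set $\Omega$ a *$(d,s)$-family* if:

* $\emptyset\in\mathcal F$, and $\mathcal F$ has VC dimension at most $d$;
* whenever every singleton of a set $T$ has the form $A\cap T$ with $A\in\mathcal F$, we have $|T|\le s$.

This property survives restriction to a subset of $\Omega$. It has two consequences.

**(F1)** The family of unions of members of $\mathcal F$ has VC dimension at most $s$. Indeed, if a union meets $T$ in a singleton, then so does one of its constituents.

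**(F2)** The set $\bigcup\mathcal F$ is a union of at most $s$ members. Indeed, each set in a minimal subcover contains a point that lies in none of the others.

Throughout this section, $\mathcal F$ is a $(d,s)$-family. We identify sets with their indicator vectors.

**Lemma 4.** Let $A$ be a random member of $\mathcal F$ with $\Pr(x\in A)\le p$ for all $x$, where $0<p\le1$. Then for every $T\subseteq\Omega$,
$$\sum_{x\in T}\mathbb E\operatorname{Var}(A_x\mid A_{T\setminus x})\le b:=\min\{d,8sp\}.$$

*Proof.* The bound $d$ is Haussler's inequality. For the other bound, let $k=\lceil1/(4p)\rceil$, and let $U$ be the union of independent copies $A^1,\dots,A^k$ of $A$.

Fix $x\in T$. Put $q_j=\Pr(x\in A^j\mid A^j_{T\setminus x})$, and let $\mathcal G$ be generated by all the $A^j_{T\setminus x}$. Given $\mathcal G$, the bits $A^j_x$ are independent with means $q_j$. The conditional variance of $U_x$ is at least the probability that no bit is $1$, times the probability that exactly one is. Thus
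$$\operatorname{Var}(U_x\mid\mathcal G)\ge\sum_jq_j(1-q_j)\prod_{i\ne j}(1-q_i)^2.$$
The $q_i$ are independent, $\mathbb E(1-q_i)^2\ge(1-p)^2$, and $(1-p)^{2(k-1)}\ge1-2p(k-1)\ge1/2$. Since $U_{T\setminus x}$ is $\mathcal G$-measurable,
$$\mathbb E\operatorname{Var}(U_x\mid U_{T\setminus x})\ge\mathbb E\operatorname{Var}(U_x\mid\mathcal G)\ge\frac k2\,\mathbb E\operatorname{Var}(A_x\mid A_{T\setminus x}).$$
By (F1) and Haussler's inequality, the left sides sum to at most $s$. Finally, $2s/k\le8sp$. ∎

**Lemma 5.** In the setting of Lemma 4, let $M=|\Omega|$. Let $\xi$ be uniform on $\{\pm1\}^\Omega$ and coupled with $A$ in any way. Then
$$\sum_x|\mathbb E\,\xi_xA_x|\le C\sqrt{Mpb\ln(e/p)}.$$

*Proof.* After flipping some coordinates of $\xi$, it suffices to bound $\mathbb E\langle\xi,A\rangle$. We use information-theoretic chaining in the style of [RZ16, AAV18].

Let $Z=(Z_1,Z_2,\dots)$ be i.i.d. uniform points of $\Omega$, independent of $(\xi,A)$. Put
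$$J_m=(A_{Z_1},\dots,A_{Z_m}),\qquad f_m=\mathbb E[A\mid Z,J_m],\qquad v_m=M^{-1}\mathbb E\|A-f_m\|_2^2.$$
Then $v_m=\mathbb E\operatorname{Var}(A_{Z_{m+1}}\mid Z,J_m)\le p$. Apply Lemma 4 to $T=\{Z_1,\dots,Z_{m+1}\}$. An index whose point is repeated has zero variance given the other indices. Exchangeability therefore gives $v_m\le b/(m+1)$.

Set $m_{-1}=0$ and $m_j=2^j\lceil b/p\rceil$ for $j\ge0$. Since $b\ge p$, we have $m_j\le2^{j+1}b/p$. Also $v_i\le p2^{-j}$ for $i\ge m_j$.

The function $\psi(v)=v\ln(e/v)$ is increasing and concave on $[0,1]$. A bit with mean $q$ has entropy at most $\psi(\min\{q,1-q\})\le2\psi(q(1-q))$. The chain rule and Jensen's inequality give
$$H(J_{m_j}\mid Z)\le2\sum_{i<m_j}\psi(v_i)\le2m_0\psi(p)+2\sum_{0\le l<j}m_l\psi(p2^{-l})\le4b(j+1)^2\ln(e/p).$$
The martingale increment $g_j=f_{m_j}-f_{m_{j-1}}$ satisfies $\mathbb E\|g_j\|_2^2\le Mv_{m_{j-1}}\le2Mp2^{-j}$.

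Given $Z$, write $g_j=u_J$, where $J=J_{m_j}$ has law $\rho$ and the vectors $u_a$ are deterministic. For $\lambda>0$,
$$\mathbb E\big[\rho(J)e^{\lambda\langle\xi,u_J\rangle-\lambda^2\|u_J\|^2/2}\mid Z\big]\le\sum_a\rho(a)\,\mathbb E_\xi\, e^{\lambda\langle\xi,u_a\rangle-\lambda^2\|u_a\|^2/2}\le1.$$
Apply Jensen's inequality, average over $Z$, and optimize $\lambda$. This yields
$$\mathbb E\langle\xi,g_j\rangle\le\sqrt{2H(J_{m_j}\mid Z)\,\mathbb E\|g_j\|_2^2}\le4(j+1)2^{-j/2}\sqrt{Mpb\ln(e/p)}.$$
Now sum over $j\ge0$, using $\mathbb E\langle\xi,f_0\rangle=0$ and $f_m\to A$ in $L^2$. ∎

For weights $w$, write $w(A)=\sum_{x\in A}w_x$.

**Lemma 6.** Let $|\Omega|=M$ and $t\ge1$. Suppose $w\ge0$ satisfies
$$w(A)\le r\ \text{ for all }A\in\mathcal F,\qquad w(\Omega)\le tr.\tag{4}$$
Then there is $I\subseteq\Omega$ with $|I|\ge M/8$, with $w_x\le4tr/M$ on $I$, and with
$$\mathbb E\max_{A\in\mathcal F}\Big|\sum_{x\in A\cap I}w_x\xi_x\Big|\le Cr\sqrt{\Gamma(t)/M}.$$

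*Proof.* Fix any coupling of the uniform signs $\xi$ with a random $A\in\mathcal F$, and put $c_x=\mathbb E\,\xi_xA_x$. Let $L=\lceil\log_2t\rceil$. Let $p_x$ be the smallest of $1,\frac12,\dots,2^{-L}$ that is at least $\Pr(x\in A)$. Then $p_x\le2\Pr(x\in A)+1/t$, so $\sum_xw_xp_x\le3r$.

Apply Lemma 5 to each level set $\{x:p_x=2^{-j}\}$, whose size we call $M_j$. By Cauchy–Schwarz,
$$\sum_x\frac{|c_x|}{p_x}\le C\sum_{j=0}^L\sqrt{M_j\min\{2^jd,s\}\ln(et)}\le C\sqrt{M\,\Gamma(t)}.$$
The last step uses $\sum_{j=0}^L\min\{2^jd,s\}\le8D(t)$. For finite $s$, this follows from $\min\{u,s\}\le4\int_{u/2}^u\frac{s}{s+v}\,dv$. For $s=\infty$ it is a geometric sum.

By Markov's inequality, each of the following conditions fails for at most $M/4$ points:
$$w_x\le4tr/M,\qquad w_xp_x\le12r/M,\qquad |c_x|/p_x\le C\sqrt{\Gamma(t)/M}.$$
So at least $M/4$ points satisfy all three. The sum of $w_xc_x$ over those points is at most $Cr\sqrt{\Gamma(t)/M}$.

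Let $Q$ be the set of $a\in[0,1]^\Omega$ that are supported on $\{x:w_x\le4tr/M\}$ and satisfy $\sum_xa_x\ge M/4$. We have shown that for every coupling, some $a\in Q$ has $\sum_xa_xw_xc_x\le Cr\sqrt{\Gamma(t)/M}$. This sum is bilinear in $a$ and the coupling, and both range over compact convex sets. By the minimax theorem, one $a\in Q$ works for all couplings. Taking $A$ to be a maximizer for each $\xi$ gives
$$\Phi(a):=\mathbb E\max_{A\in\mathcal F}\sum_{x\in A}a_xw_x\xi_x\le Cr\sqrt{\Gamma(t)/M}.$$

Let $I=\{x:a_x\ge1/8\}$, so that $|I|\ge M/8$. The function $\Phi$ is convex and even in each coordinate, so it is monotone on the positive orthant. It is also positively homogeneous. Hence $\Phi(\mathbf 1_I)\le8\Phi(a)$. Since $\emptyset\in\mathcal F$, inserting absolute values costs at most a factor $2$. ∎

**Proposition 7.** Assume (4), and let $0<\gamma\le1$. There is a random weight vector $\hat w$, always supported on at most
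$$m=C_1\gamma^{-2}\big(\Gamma(t)+t\ln(1/\delta)\big)$$
points, such that for every fixed $y\in\{\pm1\}^\Omega$, with probability at least $1-\delta$,
$$\max_{A\in\mathcal F}\Big|\sum_{x\in A}(\hat w_x-w_x)y_x\Big|\le\gamma r.$$
The constant $C_1\ge1$ is universal, and the law of $\hat w$ does not depend on $y$.

*Proof.* Start with $v=w$. While $M=|\operatorname{supp}v|$ exceeds $m$, perform the following step. Apply Lemma 6 on $\operatorname{supp}v$ with parameters $(2r,t)$. Draw fresh signs, and replace $v_x$ by $(1+\xi_x)v_x$ for $x\in I$.

Abort and output $0$ if, after a step, the support exceeds $31M/32$ or $v$ violates (4) with parameters $(2r,t)$. If there is no abort, output the final $v$.

Let $\ell=C_0\ln(1/\delta)$ for a large constant $C_0$, and take $C_1$ much larger than $C_0$. For a step that starts with support size $M$, put $\lambda=\ell\sqrt{M/m}$. Call the step *good* if:

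1. at least $M/32$ weights become zero;
2. for both $z=y$ and $z=\mathbf 1$, we have $\max_A|\sum_{x\in A\cap I}z_xv_x\xi_x|\le Cr\sqrt{(\Gamma(t)+t\lambda)/M}$;
3. $\sum_{x\in I}v_x\xi_x\le Ctr\sqrt{\lambda/M}$.

Condition on the past. By Hoeffding's inequality, item 1 fails with probability at most $e^{-M/64}\le e^{-\lambda}$.

In item 2, the vector $(z_x\xi_x)$ is uniform, so Lemma 6 bounds the mean of the maximum. The maximum is convex in $\xi$, with squared Lipschitz constant at most $(8tr/M)(2r)$. Convex concentration gives failure probability at most $e^{-\lambda}$ for each $z$.

For item 3, use Hoeffding's inequality and $\sum_{x\in I}v_x^2\le(8tr/M)(2tr)$. In total, the step is bad with conditional probability at most $4e^{-\lambda}$.

In every run, the starting sizes of the steps, read backwards, satisfy $M_i\ge m(32/31)^i$ for $i=0,1,\dots$. The probability that some step is bad is therefore at most
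$$4\sum_{i\ge0}\exp\big(-\ell(32/31)^{i/2}\big)\le\delta.$$
The bounds in item 2 sum to at most
$$Cr\sqrt{\frac{\Gamma(t)+t\ell}{m}}\ \sum_i\Big(\frac m{M_i}\Big)^{1/4}\le\gamma r.$$
Likewise, the bounds in item 3 sum to at most $tr$. So if all steps are good, there is no abort, and item 2 with $z=y$ gives the claim. ∎

**Application to a pool.** Fix a pool $X_1,\dots,X_N$ and its hidden labels. Give each index weight $w_i=1/N$, and let $\operatorname{er}_N$ be the error rate on the pool. For $h_0\in V\subseteq\mathbb C$, the sets
$$A_h=\{i:h(X_i)\ne h_0(X_i)\},\qquad h\in V,$$
form a $(d,s)$-family. With $y_i=Y_ih_0(X_i)$,
$$\operatorname{er}_N(h)-\operatorname{er}_N(h_0)=\sum_{i\in A_h}w_iy_i.$$
Proposition 7 estimates all these differences from the labels in $\operatorname{supp}\hat w$ alone.

## 4. Proof of Theorem 1

We use successive elimination, as in [H11, K10], with Proposition 7 as the sampler.

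Let $\varepsilon_k=2^{-k}$ and $\eta=2^{-n-1}$. Choose $N=N(n,d,\delta)$ so large that, with probability at least $1-\delta/2$, the pool approximates each of the following within $\eta$:

* all error rates in $\mathbb C$;
* all distances in $\mathbb C$;
* the probabilities of the fixed sets $\operatorname{DIS}(\mathbb C(2\varepsilon_k))$, for $0\le k\le n$.

**Algorithm.** Let $V_0\subseteq\mathbb C$ contain one representative of each labeling of the pool by $\mathbb C$. For $k=0,\dots,n-1$:

1. Choose $h_0\in V_k$. Form the sets $A_h$ for $h\in V_k$, and let $\Omega_k$ be their union. Put
$$r_k=\max\{\varepsilon_k,\max_hw(A_h)\},\quad t_k=\max\Big\{1,\frac{w(\Omega_k)}{r_k}\Big\},\quad\gamma_k=\frac{\varepsilon_k}{8r_k},$$
$$a_k=\frac{t_k}{\gamma_k^2},\quad\delta_k=\frac{\delta a_k}{4n},\quad m_k=C_1\Big(\frac{\Gamma(t_k)}{\gamma_k^2}+a_k\ln\frac1{\delta_k}\Big).$$
2. Stop if $a_k>n$ or $m_0+\dots+m_k>n$.
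3. Apply Proposition 7 on $\Omega_k$ with parameters $(r_k,t_k,\gamma_k,\delta_k)$. Let $V_{k+1}$ consist of those $h\in V_k$ whose estimate is within $\varepsilon_k/4$ of the smallest estimate.

Return any member of the last set constructed.

**Accuracy.** Step 2 enforces the budget. In every executed phase $a_k\le m_k$, so the executed $\delta_k$ sum to at most $\delta/4$ in every run. Hence, with probability at least $1-\delta$, the pool approximations hold and all estimates in each executed phase $k$ are within $\varepsilon_k/8$. Assume this event.

By induction, $V_k$ contains a minimizer of $\operatorname{er}_N$, and all its members have pool excess error at most $\varepsilon_k$. Thus $V_k\subseteq\mathbb C(\varepsilon_k+2\eta)\subseteq\mathbb C(2\varepsilon_k)$.

Let $K=\lceil\log_2(2/\varepsilon)\rceil$. The sets $V_k$ are nested, so it suffices to show that phases $0,\dots,K-1$ are executed.

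**Cost.** Put
$$\rho_k=\mu(2\varepsilon_k)^{1/\kappa},\qquad b_k=(16\rho_k/\varepsilon_k)^2\ge1,\qquad B=\sum_{k<K}b_k.$$
Read backwards, the sequence $b_k$ is geometric with ratio $q=4^{-(1-1/\kappa)}$, and $\min\{K,1/(1-q)\}\le2\tau$. Therefore
$$B\le C\tau\mu^2\varepsilon^{2/\kappa-2},\qquad\sum_{k<K}\frac{b_k}B\ln\frac B{b_k}\le\ln(C\tau).\tag{5}$$
For the second bound, note that $K-1-k$ has mean at most $2\tau$ under the weights $b_k/B$. A distribution on the nonnegative integers with mean $u$ has entropy at most $\ln(e(1+u))$.

By (3), the ratio $n/(\theta_\varepsilon B)$ is at least a large constant. In particular, $n\ge K$.

Suppose phase $k<K$ is reached. Then $2\varepsilon_k\ge\varepsilon$ and $\rho_k\ge\varepsilon_k\ge\eta$. Condition (B) and the definition of $\theta_\varepsilon$ give
$$r_k\le2\rho_k,\qquad t_kr_k\le2\theta_\varepsilon\rho_k.$$
Hence $a_k\le\theta_\varepsilon b_k\le n$.

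We also have $\Gamma(t_k)/\gamma_k^2\le b_k\Gamma(\theta_\varepsilon)$. If $t_k\le\theta_\varepsilon$, this follows from $r_k\le2\rho_k$ and the monotonicity of $\Gamma$. Otherwise it follows from $t_kr_k\le2\theta_\varepsilon\rho_k$ and the monotonicity of $\Gamma(t)/t^2$.

The function $a\mapsto a\ln(4n/(\delta a))$ is increasing on $(0,n]$. So
$$m_k\le C_1b_k\Big(\Gamma(\theta_\varepsilon)+\theta_\varepsilon\ln\frac{4n}{\delta\theta_\varepsilon b_k}\Big).$$
By (5), the sum of the right sides over $k<K$ is at most
$$C_1B\Big(\Gamma(\theta_\varepsilon)+\theta_\varepsilon\ln\frac{C\tau}\delta\Big)+C_1\theta_\varepsilon B\ln\frac n{\theta_\varepsilon B}.$$
Under (3), each term is at most $n/2$. Thus the algorithm executes all phases $k<K$. ∎

## 5. Proof of Theorem 2

We use the device of [H25]: isolate regions on which the best classifier must often err, and stop early if a patched classifier beats the whole class. The star number need not be preserved under patching. We therefore test each patch on a separate sample and apply Proposition 7 only to members of $\mathbb C$.

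Boolean combinations of at most $3+8/\varepsilon$ members of $\mathbb C$ form a VC class. Take a pool so large that, with probability at least $1-\delta/4$, all their error rates are approximated within $\varepsilon/4$. For a region $S$, let $w(S)$ be the fraction of the pool that lies in $S$. All samples and conditional errors below refer to the pool.

Let $V$ contain one representative of each labeling of the pool by $\mathbb C$. Let $h^*\in V$ minimize $\operatorname{er}_N$, and put $\beta=\operatorname{er}_N(h^*)$. On the event above, $\beta\le\nu+\varepsilon/4$.

**Algorithm.** Start with $\Delta=\emptyset$. For $k=0,\dots,K-1$, put $u=2^{-k}>\varepsilon/2$ and perform the two steps below. At the start of each phase,
$$w(\{f\ne g\}\setminus\Delta)\le u\quad\text{for all }f,g\in V.\tag{6}$$
This is trivial for $k=0$, and Step 2 enforces it afterwards.

*Step 1: eliminate.* Fix $h_0\in V$. Estimate all differences $\operatorname{er}_N(h)-\operatorname{er}_N(h_0)$, for $h\in V$, within $u/64$ by adding two estimates.

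* *Outside $\Delta$.* By (6) and (F2), the disagreement region of $V$ outside $\Delta$ has weight at most $\min\{su,1\}\le2tu$. Apply Proposition 7 there with parameters $(u,2t,1/128,\delta/(4K))$.
* *Inside $\Delta$.* Use the VC bound with $\lceil C(w(\Delta)/u)^2(d+\ln(1/\delta_k))\rceil$ uniform samples from $\Delta$, where $\delta_k=\delta2^{k-K}/4$.

Keep in $V$ those classifiers whose estimate is within $u/32$ of the smallest.

*Step 2: isolate.* While there are $f,g\in V$ for which $S=\{f\ne g\}\setminus\Delta$ has $w(S)>u/2$, run the following test. Sample uniformly from $S$ to estimate the conditional error on $S$ of every member of $\mathbb C$ within $1/20$. The $j$th test overall is given failure probability $\delta/(8j^2)$.

* Suppose some $h\in\mathbb C$ has estimate at most $1/4$. One of $f,g$, say $f$, has estimate at least $1/2$. Return the classifier that equals $h$ on $S$ and $f$ elsewhere.
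* Otherwise, add $S$ to $\Delta$.

After the last phase, return any member of $V$.

**Accuracy.** With probability at least $1-\delta$, the pool approximation and all estimates are accurate. Assume this event.

Step 1 retains $h^*$, and its survivors have pool error at most $\beta+u/16$. An early output therefore has pool error at most
$$\beta+\frac u{16}-(0.45-0.30)\frac u2<\beta.$$
An output after the last phase has pool error at most $\beta+\varepsilon/16$.

The sets added to $\Delta$ are disjoint, and each has weight greater than $\varepsilon/4$. So the output is a Boolean combination of at most $3+8/\varepsilon$ members of $\mathbb C$. Its true error is therefore at most $\nu+\varepsilon$.

**Cost.** On each set added to $\Delta$, the classifier $h^*$ has conditional error at least $1/5$. Hence $w(\Delta)\le5\beta$ throughout, and there are $J\le1+20\beta/\varepsilon$ tests. The tests and the samples from $\Delta$ together cost at most
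$$CJ\Big(d+\ln\frac J\delta\Big)+K+C\sum_{k<K}\beta^24^k\Big(d+\ln\frac1\delta+K-k\Big)\le K+C\Big(1+\frac{\nu^2}{\varepsilon^2}\Big)\Big(d+\ln\frac1\delta\Big).$$
Since $\Gamma(2t)\le4\Gamma(t)$, the calls to Proposition 7 cost at most $CK(\Gamma(t)+t\ln(K/\delta))$. This quantity also absorbs $K+C(d+\ln(1/\delta))$. ∎

## 6. Proof of Theorem 3

A *block* is a set of $q\ge16$ points, one of which is *planted* uniformly at random. Labels have mean $\gamma$ at the planted point and mean $-\gamma$ at the others, where $0<\gamma\le1/2$. In both constructions the marginal of $X$ is fixed, so the unlabeled data reveal nothing about the planted points. The next lemma is the standard bandit argument of [ACFS02].

**Lemma 8.** Consider a learner with arbitrary independent side information. The probability that it makes at most $n_0=q/(512\gamma^2)$ queries in a block and names the planted point is at most $1/8$.

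*Proof.* Stop the learner, without an answer, before it exceeds $n_0$ queries in the block. Let $P_i$ be the law of the run when $i$ is planted, and let $P_0$ be the law when no point is planted. Let $N_i$ count the queries at $i$. Then
$$\operatorname{KL}(P_0\|P_i)\le\mathbb E_0N_i\cdot\gamma\ln\frac{1+\gamma}{1-\gamma}\le4\gamma^2\mathbb E_0N_i.$$
By Pinsker's and Jensen's inequalities, $\frac1q\sum_iP_i(\text{names }i)\le\frac1q+\sqrt{2\gamma^2n_0/q}\le\frac18$. ∎

By the triangle inequality, (B) holds whenever an optimal $h^*\in\mathbb C$ satisfies
$$P(h\ne h^*)\le\frac\mu2\,\mathcal E(h)^{1/\kappa}\quad\text{for all }h\in\mathbb C,\qquad\text{where }\mathcal E(h)=\operatorname{er}(h)-\operatorname{er}(h^*).\tag{7}$$

### Part (a)

**The class.** We may assume $s\ge256$. Let $k$ be the largest power of $8$ with $1+8+\dots+k\le\min\{d,s/256\}$. Let $S$ be the largest power of $8$ with $S\le s/2$. Then $k\ge cd$ and $S\ge s/16\ge16k$.

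The domain consists of a point $\bot$ and the pairs $(i,j)$ with *column* $1\le i\le S$ and *level* $0\le j\le\log_8k$. Put $k_j=k8^{-j}$. A classifier belongs to $\mathbb C$ if:

* it is negative at $\bot$;
* in each column, its positive set is an initial segment of the levels, possibly empty;
* for each $j$, at most $k_j$ of these segments end at level $j$.

A shattered set has at most one point per column, so the VC dimension is at most $\sum_jk_j\le d$. A star set has at most two points per column, as for thresholds. So the star number is at most $2S\le s$.

**The distributions.** Let $q\ge64$ be the largest power of $8$ with $q\le t$. Put
$$S'=\min\{S,qk\},\qquad L=1+\log_8\min\{k,qk/S'\}.$$
Then $S'L\ge cD(t)$. Indeed, if $S'=qk$, then $S'\ge ctd$. Otherwise $S'\ge s/16$ and, since $t\le s$, we have $\min\{k,qk/S'\}\ge\max\{1,ctd/s\}$.

Set $R=r_\varepsilon/6$ and $\gamma=5\varepsilon/R\le1/2$. Use only the first $S'$ columns and the levels $j<L$. Give each such point at level $j$ the mass $u_j=R/(Lk_j)$. Split level $j$ into $k_j$ blocks of size $q_j=S'/k_j\in[16,q]$, and plant one point in each block independently.

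These points have total mass at most $qR\le tr_\varepsilon/6<1$. Put the remaining mass on $\bot$, with label $-1$. Then $\theta_\varepsilon\le t$.

**Condition (B).** Let $h^*\in\mathbb C$ end at the highest planted point of each column, and be negative on columns with no planted point. In any column, a classifier $h\in\mathbb C$ disagrees with $h^*$ on an interval of levels. There are two cases.

* The interval lies above the segment of $h^*$. Then it contains no planted point.
* The interval lies within the segment of $h^*$. Then its top point is planted and carries at least $7/8$ of its mass.

It follows that $\mathcal E(h)\ge\frac34\gamma P(h\ne h^*)$.

Every member of $\mathbb C$ is positive on at most $\frac87k_j$ points at level $j$, so its positive set has mass at most $\frac87R$. Combining these two facts,
$$P(h\ne h^*)\le3R\min\Big\{1,\frac{\mathcal E(h)}{\gamma R}\Big\}\le3R\Big(\frac{\mathcal E(h)}{5\varepsilon}\Big)^{1/\kappa}.$$
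This gives (7).

**The lower bound.** Define the *gain* of a classifier as the error of the all-negative classifier minus its own error. The planted points have total mass $R$, so $h^*$ gains at least $\frac67\gamma R$.

Give each block at level $j$ the weight $u_j$, so that the weights sum to $R$. Call a block *solved* if, within it, the output is positive exactly at the planted point. A solved block contributes $\gamma u_j$ to the gain. Every other block contributes at most $0$, as does $\bot$.

Suppose the learner makes $n\le S'L/(4096\gamma^2)$ queries. We have $u_j/q_j=R/(S'L)$ at every level. Hence the blocks that receive more than $q_j/(512\gamma^2)$ queries have total weight at most $R/8$.

By Lemma 8, the other solved blocks have expected total weight at most $R/8$. With probability at least $3/4$, their weight is at most $R/2$. In that case the excess error is at least $(\frac67-\frac58)\gamma R>\varepsilon$. So for some planting, the learner fails with probability at least $3/4$. Since $\gamma^{-2}=\mu^2\varepsilon^{2/\kappa-2}/900$, part (a) follows.

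### Part (b)

A star set alone does not suffice here, because other members of $\mathbb C$ could violate (B). We make part of the star noiseless to prevent this.

Take a star set $\{x_1,\dots,x_m\}$ with witnesses $h_0,\dots,h_m$. After relabeling, $h_0=-1$ on this set. For $h\in\mathbb C$, let $A_h$ be the set of star points at which $h$ is positive. By Sauer's lemma, there are at most $(m+1)^d$ such sets. Put $k=36d\ln m$.

Split the star set uniformly at random into $W$ and $Z$. For a fixed set $A$, Hoeffding's inequality gives $\Pr(|A\cap Z|<|A|/3)\le e^{-|A|/18}$. By a union bound, some split satisfies
$$|W|,|Z|\ge m/3,\qquad |A_h\cap Z|\ge|A_h|/3\ \text{ whenever }|A_h|\ge k.$$
Fix such a split.

Give each star point the mass $u=r_\varepsilon/(8k^{1-1/\kappa})$. Since $mu\le1$, we can add the remaining mass to one point of $Z$. Labels on $Z$ are always $-1$. Make $W$ a block with $\gamma=2\varepsilon/u$. The hypothesis on $r_\varepsilon/\varepsilon$ ensures that $\gamma\le1/2$. If $x_i$ is planted, then $h^*=h_i$ is a Bayes classifier.

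For $h\in\mathbb C$, put $j=|(A_h\triangle\{x_i\})\cap W|$ and $z=P(A_h\cap Z)$. Then
$$P(h\ne h^*)=ju+z,\qquad\mathcal E(h)=2j\varepsilon+z\le1.$$

* If $|A_h|\ge k$, then $j\le3|A_h\cap Z|$. So $P(h\ne h^*)\le4z\le4\mathcal E(h)^{1/\kappa}$.
* If $|A_h|<k$, then $j\le2k$, so $ju\le\frac\mu4(j\varepsilon)^{1/\kappa}$. Thus $P(h\ne h^*)\le(\frac\mu4+1)\mathcal E(h)^{1/\kappa}$.

Since $\mu\ge8$, inequality (7) holds in both cases.

Each disagreement with $h^*$ on $W$ costs $2\varepsilon$. Hence any classifier with excess error at most $\varepsilon$ identifies the planted point. By Lemma 8, success with probability $1/2$ requires more than
$$\frac{|W|}{512\gamma^2}\ge c\,\mu^2\varepsilon^{2/\kappa-2}\frac m{(d\ln m)^{2-2/\kappa}}$$
queries. ∎
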